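\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\Sy}{{\mathbb S}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Critical mass for chemotaxis Navier--Stokes equations]{Critical mass and blow-up for chemotaxis compressible Navier--Stokes equations with density-dependent viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The compressible Navier--Stokes equations with pressure $\rho^\gamma$ and viscosity proportional to the density, coupled to a reaction--diffusion equation for a chemoattractant, are known to have global weak solutions in the three-dimensional torus if $\gamma>4/3$. Global existence is proved here for $\gamma=4/3$ and all masses up to and including the Chandrasekhar mass $M_c$, and for $1<\gamma<4/3$ under a smallness condition on the mass. The large-data range is sharp in the following sense. If $1<\gamma<4/3$, or if $\gamma=4/3$ and the mass exceeds $M_c$, there are smooth data for which every finite-energy weak solution in the torus blows up in finite or infinite time. In the whole space, there are smooth radial data for which no radial finite-energy weak solution exists beyond a finite time. The proofs combine the BD entropy with an $L\log L$ bound coming from the viscous dissipation, and with localized virial identities.
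\end{abstract}

\maketitle

\section{Introduction}

Endothelial cells form the first blood vessels by moving towards a chemical signal that they secrete themselves. In fluid models of this process \cite{ABP05}, the attraction competes with the cell pressure, whose strength at high densities is measured by the adiabatic exponent $\gamma$. Huo and J\"ungel \cite{HuJu24} obtained global weak solutions for constant viscosity and $\gamma>8/5$. For a viscosity proportional to the density, J\"ungel and Philipp \cite{JuPh26} reached $\gamma>4/3$, and they suggested, by analogy with the Keller--Segel equations, that this range is optimal. In this paper, we study the remaining range $1<\gamma\le 4/3$. We show that large-data existence extends to $\gamma=4/3$ up to a critical mass, and that blow-up occurs in all other cases.

\subsection{Model equations}

The cell density $\rho$, the velocity $v$, and the signal concentration $c$ solve
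\begin{align}
  & \pa_t\rho + \diver(\rho v) = 0, \label{1.rho} \\
  & \pa_t(\rho v) + \diver(\rho v\otimes v) + \na\rho^\gamma
  = \nu\diver(\rho\DD(v)) + \rho\na c - \frac{\rho v}{\zeta}, \label{1.v} \\
  & \pa_t c = \Delta c - c + \rho\quad\mbox{in }\Omega,\ t>0, \label{1.c} \\
  & (\rho,\rho v,c)(0,\cdot) = (\rho^0,\rho^0v^0,c^0)\quad\mbox{in }\Omega. \label{1.ic}
\end{align}
Here $\DD(v)=\frac12(\na v+\na v^T)$, $\gamma>1$, and $\nu,\zeta>0$. The domain is $\Omega=\T^3=\R^3/\mathbb{Z}^3$, except in Theorem \ref{thm.radial}, where $\Omega=\R^3$. The mass $M=\int_\Omega\rho^0dx>0$ is conserved. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|c\|_{H^1}^2=\|\na c\|_2^2+\|c\|_2^2$, and $\Omega_T=(0,T)\times\Omega$.

The critical mass $M_c$ is defined by requiring that $6M_c^{-2/3}$ be the best constant in
\begin{align}\label{1.hls}
  I(\phi) := \int_{\R^3}\int_{\R^3}\frac{\phi(x)\phi(y)}{4\pi|x-y|}dxdy
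  \le 6M_c^{-2/3}\bigg(\int_{\R^3}\phi dx\bigg)^{2/3}\int_{\R^3}\phi^{4/3}dx,
  \quad\phi\ge 0.
\end{align}
This constant is finite by the Hardy--Littlewood--Sobolev and H\"older inequalities. The number $M_c\approx 203$ is the Chandrasekhar mass in the present units \cite{BCL09,CCL23}. It does not depend on $\nu$ or $\zeta$.

\subsection{Mathematical tools}

With $h(\rho)=\rho^\gamma/(\gamma-1)$, the free energy and its dissipation are
\begin{align*}
  E &= \int_\Omega\bigg(\frac12\rho|v|^2 + h(\rho) + \frac12(|\na c|^2+c^2) - \rho c\bigg)dx, \\
  D &= \int_\Omega\bigg(\nu\rho|\DD(v)|^2 + \frac{\rho|v|^2}{\zeta} + |\pa_tc|^2\bigg)dx.
\end{align*}
As shown in \cite{JuPh26}, the BD entropy method yields a priori estimates as soon as $\|\rho\|_2^2$ can be absorbed by the BD dissipation $\|\na\rho^{\gamma/2}\|_2^2$. For $\gamma=4/3$, these quantities scale in the same way, and the Gagliardo--Nirenberg inequality gives the absorption only for small mass.

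We overcome this in two steps. First, we transfer \eqref{1.hls} to the torus with the same constant and an error $CM^2$. Hence $E$ is bounded from below, and $\int_0^tDd\tau$ from above, for all $M\le M_c$. At $M=M_c$, the energy no longer controls $\|\rho\|_{4/3}$. However, the viscous dissipation still prevents concentration, since
\begin{align*}
  \frac{d}{dt}\int_\Omega\rho\log\rho\,dx = -\int_\Omega\rho\diver v\,dx
  \le \sqrt{3MD/\nu}.
\end{align*}
Second, this $L\log L$ bound makes the constant in the critical interpolation inequality as small as we wish. This use of an $L\log L$ bound is familiar from two-dimensional drift-diffusion systems \cite{BHN94}.

The blow-up results come from testing \eqref{1.v} with a vector field $\psi$ that behaves like $x$ near the points of concentration. If $\gamma\le 4/3$, the pressure and the chemotaxis force together contribute at most $E$, up to errors. Because the viscosity is linear in $\rho$, the viscous term is only of size $\sqrt{MD}$. For radial solutions, we obtain, for $0<R\le 1$,
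\begin{align}\label{1.vir}
  -E \le -\frac{d}{dt}\int_\Omega\rho v\cdot\psi dx + C\big(R^{-1}+\sqrt D+R^2D\big),
  \quad \psi(x)=x\min\{1,R/|x|\}.
\end{align}
Choosing $R$ of the order $1/|E|$ shows that $|E|$ doubles in a time of the order $1/|E|$. In the torus, we apply the virial argument to the large-time limit of a solution, after cutting the torus along planes on which the stress is small.

\subsection{State of the art}

The BD entropy was introduced in \cite{BrDe03}. Without chemotaxis, global weak solutions for degenerate viscosities were constructed in \cite{LiXi15,VaYu16inv}. We rely on the approximation scheme of \cite{VaYu16} and on the renormalization technique of \cite{LaVa18}, as does \cite{JuPh26}. To our knowledge, \cite{JuPh26} contains the best existence result for \eqref{1.rho}--\eqref{1.ic} with large data.

The attractive Navier--Stokes--Poisson equations have a similar structure, with an elliptic equation in place of \eqref{1.c}. For degenerate viscosities, the condition $\gamma>4/3$ appears in \cite{DNV10} and, for radial classical solutions, in \cite{FHL26}. Radial weak solutions of free boundary problems with $6/5<\gamma\le 4/3$ were obtained under mass restrictions in \cite{DuLi15,Cao25}. For $\gamma=4/3$, the results of \cite{Cao25} (constant viscosity) and \cite{CCL23} (no viscosity) cover radial data with $M<M_c$. We are not aware of a corresponding result without symmetry or for $M=M_c$.

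For the Keller--Segel equations with porous-medium diffusion, the critical mass was identified in \cite{BCL09}; see \cite{BlLa13,LaMi17} for the fully parabolic case. Two of our strategies originate in this field. Unboundedness was proved in \cite{HoWa01,Win10} by starting below the energy of all steady states. Finite-time blow-up of radial solutions was derived in \cite{Win13,CiSt12} from a superlinear relation between energy and dissipation.

\subsection{Definitions}

We assume throughout that
\begin{align}\label{1.init}
  0\le\rho^0\in L^\gamma(\Omega), \quad \sqrt{\rho^0},\,c^0\in H^1(\Omega), \quad
  \sqrt{\rho^0}v^0\in L^2(\Omega;\R^3).
\end{align}
We set
\begin{align*}
  Y = \int_\Omega\big(\rho|v|^2+\rho^\gamma+|\na\sqrt\rho|^2+|\na c|^2+c^2\big)dx
\end{align*}
and denote by $E^0$ and $Y^0$ the values of $E$ and $Y$ at the initial data.

\begin{definition}[Finite-energy weak solution]\label{def.weak}
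The triple $(\sqrt\rho,\sqrt\rho v,c)$, with $v=0$ on $\{\rho=0\}$, is a {\em finite-energy weak solution} on $[0,T]$ if the following conditions hold.
\begin{itemize}
\item[(i)] The mass equals $M$ for all times, $Y\in L^\infty(0,T)$, and $\na\rho^{\gamma/2}$, $\pa_tc\in L^2(\Omega_T)$. Moreover, there is $\VV\in L^2(\Omega_T;\R^{3\times 3})$ such that
\begin{align}\label{1.V}
  \sqrt\rho\,\VV_{jk} = \pa_j(\rho v_k) - 2\sqrt\rho v_k\pa_j\sqrt\rho.
\end{align}
We write $\Sy=\frac12(\VV+\VV^T)$ and interpret $\sqrt\rho\DD(v)$ as $\Sy$, both in \eqref{1.v} and in $D$.
\item[(ii)] Equations \eqref{1.rho}--\eqref{1.ic} hold in the sense of distributions.
\item[(iii)] For a.e.\ $t\in(0,T)$,
\begin{align}\label{1.ei}
  E(t)+\int_0^tD\,d\tau\le E^0.
\end{align}
\end{itemize}
The solution is {\em global} if it is defined on $[0,\infty)$ and has these properties for all $T>0$.
\end{definition}

Conditions (i) and (ii) define the weak solutions of \cite{JuPh26}. We add the energy inequality (iii), which all solutions constructed below satisfy.

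\subsection{Main results}

The large-data existence range is
\begin{align}\label{1.range}
  \gamma>4/3,\qquad\mbox{or}\qquad \gamma=4/3\ \mbox{ and }\ M\le M_c.
\end{align}

\begin{theorem}[Existence up to the critical mass]\label{thm.crit}
Let $\Omega=\T^3$ and let \eqref{1.init} and \eqref{1.range} hold. Then there exists a global finite-energy weak solution to \eqref{1.rho}--\eqref{1.ic}. If $(\gamma,M)\neq(4/3,M_c)$, it satisfies $\rho\in L^\infty(0,\infty;L^\gamma(\Omega))$.
\end{theorem}

The existence statement for $\gamma>4/3$ is \cite[Theorem 2]{JuPh26}. Our second result reaches every exponent $\gamma>1$ without a Korteweg term.

\begin{theorem}[Existence for small exponents]\label{thm.small}
Let $\Omega=\T^3$, $1<\gamma\le 4/3$, and let \eqref{1.init} hold. Then there exists a finite-energy weak solution on $[0,T_0]$ for some $T_0>0$ depending only on $M$, $Y^0$, $\gamma$, $\nu$, $\zeta$. Furthermore, there is $\eps_0=\eps_0(\gamma,\nu,\zeta)>0$ such that if
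\begin{align}\label{1.small}
  M^\gamma(1+Y^0)^{4-3\gamma}\le\eps_0,
\end{align}
then there exists a global finite-energy weak solution, and $Y\in L^\infty(0,\infty)$.
\end{theorem}

The next two theorems show that \eqref{1.range} is sharp.

\begin{theorem}[Blow-up in the torus]\label{thm.torus}
Let $\Omega=\T^3$ and $1<\gamma\le 4/3$. There is $E_*=E_*(\gamma,M)>0$ such that every global finite-energy weak solution with $E^0<-E_*$ satisfies
\begin{align*}
  \lim_{t\to\infty}\int_t^{t+1}\|\rho(\tau)\|_r^2d\tau=\infty\quad\mbox{for all }r>6/5.
\end{align*}
Whenever \eqref{1.range} fails, there are smooth data with $\rho^0>0$, mass $M$, and $E^0<-E_*$.
\end{theorem}

\begin{theorem}[Finite-time blow-up of radial solutions]\label{thm.radial}
Let $\Omega=\R^3$, $1<\gamma\le 4/3$, and $M,B>0$. There is $N=N(M,B,\nu,\zeta)\ge 1$ with the following property. If the initial data are radially symmetric, satisfy \eqref{1.init}, have mass $M$, and fulfill
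\begin{align*}
  \|c^0\|_2\le B,\quad E^0\le-N^2,
\end{align*}
then there is no radially symmetric finite-energy weak solution on $[0,T]$ for $T\ge 2N/|E^0|$. Whenever \eqref{1.range} fails, smooth data of this kind exist for a suitable $B=B(M)$.
\end{theorem}

Thus, apart from the point $(4/3,M_c)$, where we prove existence but not boundedness, \eqref{1.range} is exactly the range in which all data in the torus have a global finite-energy weak solution that is bounded in $L^{4/3}(\Omega)$ uniformly in time.

We do not decide whether blow-up in the torus can happen in finite time. The proof of Theorem \ref{thm.radial} uses the symmetry to bound the kinetic energy near the origin by the viscous dissipation, and such a bound fails for rigid rotations. Also, Theorem \ref{thm.radial} is a nonexistence result only; we do not develop an existence theory in $\R^3$.

Section \ref{sec.aux} contains auxiliary results. Theorems \ref{thm.crit} and \ref{thm.small} are proved in Section \ref{sec.ex}, Theorem \ref{thm.torus} in Section \ref{sec.torus}, and Theorem \ref{thm.radial} in Section \ref{sec.radial}.

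\section{Auxiliary lemmas}\label{sec.aux}

Let $G$ be the Green function of $1-\Delta$. It equals $e^{-|x|}/(4\pi|x|)$ in $\R^3$ and the periodization of this function in $\T^3$. In both cases, $G>0$, $\int_\Omega Gdx=1$, and $G\in L^2(\Omega)$. In the torus, where $|x|$ denotes the distance to $\mathbb{Z}^3$,
\begin{align}\label{2.G}
  G(x)\le\frac{1}{4\pi|x|}+C,\quad G(x)+|\na G(x)|\le\frac{C}{|x|^2}.
\end{align}

\begin{lemma}[Sharp energy bound]\label{lem.hls}
Let $\Omega=\T^3$, let $0\le\rho\in L^{4/3}(\Omega)$ have mass $M$, and let $c\in H^1(\Omega)$. Then
\begin{align*}
  \frac12\|c\|_{H^1}^2-\int_\Omega\rho c\,dx
  \ge -3\bigg(\frac{M}{M_c}\bigg)^{2/3}\int_\Omega\rho^{4/3}dx-CM^2.
\end{align*}
\end{lemma}

\begin{proof}
The left-hand side is minimal for $c=G*\rho$, where it equals $-\frac12\int_\Omega\rho\,G*\rho\,dx$. We average over translated cubes, in the spirit of \cite{CLY88}. For $a\in[0,1)^3$, let $x_a\in a+[0,1)^3$ be the representative of $x\in\T^3$, and let $\rho_a$ be the periodic extension of $\rho$, set to zero outside this cube. Fix $x\ne y$ in $\T^3$. The set of those $a$ for which a face of the cube cuts a given shortest segment from $x$ to $y$ has measure at most $\sqrt3|x-y|$. For all other $a$, the Euclidean distance $|x_a-y_a|_{\R^3}$ equals $|x-y|$. Hence,
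\begin{align*}
  \frac{1}{|x-y|}\le\int_{[0,1)^3}\frac{da}{|x_a-y_a|_{\R^3}}+\sqrt3.
\end{align*}
Together with \eqref{2.G}, this gives $\int_\Omega\rho\,G*\rho\,dx\le\int_{[0,1)^3}I(\rho_a)da+CM^2$. We conclude by applying \eqref{1.hls} to each $\rho_a$.
\end{proof}

\begin{lemma}[Interpolation]\label{lem.int}
Let $\Omega=\T^3$, let $\rho\ge 0$ have mass $M$, and let $\sqrt\rho$, $\rho^{\gamma/2}\in H^1(\Omega)$. Then
\begin{align}\label{2.basic}
  \|\rho\|_{6/5}^2\le M^{3/2}\|\rho\|_3^{1/2},\quad
  \|\rho\|_2^2\le M^{1/2}\|\rho\|_3^{3/2},\quad
  \|\rho\|_3\le C(M+\|\na\sqrt\rho\|_2^2).
\end{align}
If $\gamma\ge 4/3$, then for all $k>1$,
\begin{align}\label{2.crit}
  \|\rho\|_2^2\le kM+C(\gamma,M)\bigg(\frac{1}{\log k}\int_\Omega\rho(\log\rho)_+dx\bigg)^{2/3}
  \big(1+\|\na\rho^{\gamma/2}\|_2^2\big).
\end{align}
If $1<\gamma\le 4/3$, then
\begin{align}\label{2.small}
  \|\rho-M\|_2^2\le CM^{\gamma/2}\|\rho\|_3^{(4-3\gamma)/2}\|\na\rho^{\gamma/2}\|_2^2.
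\end{align}
\end{lemma}

\begin{proof}
Estimates \eqref{2.basic} follow from the H\"older and Sobolev inequalities. For \eqref{2.crit}, H\"older's inequality gives
\begin{align*}
  \|\rho\|_2^2\le kM+\bigg(\int_{\{\rho>k\}}\rho dx\bigg)^{2/3}\|\rho\|_4^{4/3},\quad
  \int_{\{\rho>k\}}\rho dx\le\frac{1}{\log k}\int_\Omega\rho(\log\rho)_+dx.
\end{align*}
The function $(\rho^{\gamma/2}-(2M)^{\gamma/2})_+$ vanishes on a set of measure at least $1/2$. Thus, by $3\gamma\ge 4$ and the Poincar\'e--Sobolev inequality,
\begin{align*}
  \|\rho\|_4^{4/3}\le 1+\|\rho\|_{3\gamma}^\gamma\le C(\gamma,M)\big(1+\|\na\rho^{\gamma/2}\|_2^2\big).
\end{align*}

For \eqref{2.small}, let $f=\rho^{\gamma/2}$, let $\bar f$ be its mean, and set $a=\bar f^{2/\gamma}$. Jensen's inequality gives $a\le M$, and the mean-value theorem gives $|\rho-a|\le 2\max\{\rho,a\}^{1-\gamma/2}|f-\bar f|$. With $q=3-3\gamma/2\ge 1$, we infer that
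\begin{align*}
  \|\rho-M\|_2^2\le\|\rho-a\|_2^2\le C\|\rho\|_q^{2-\gamma}\|f-\bar f\|_6^2
  \le C\|\rho\|_q^{2-\gamma}\|\na f\|_2^2.
\end{align*}
Finally, $\|\rho\|_q^{2-\gamma}\le M^{\gamma/2}\|\rho\|_3^{(4-3\gamma)/2}$ by H\"older's inequality.
\end{proof}

\begin{lemma}[Virial identity]\label{lem.vir}
Let $\Omega=\T^3$ or $\Omega=\R^3$, and set $\Sigma(c)=\na c\otimes\na c-\frac12(|\na c|^2+c^2)\mathbb{I}$, where $\mathbb{I}$ is the unit matrix. Every finite-energy weak solution satisfies, for $\psi\in W^{1,\infty}(\Omega;\R^3)$ and in $\mathcal{D}'(0,T)$,
\begin{align}\label{2.vir}
  \frac{d}{dt}\int_\Omega\rho v\cdot\psi dx
  &= \int_\Omega\big(\rho v\otimes v+\rho^\gamma\mathbb{I}+\Sigma(c)-\nu\sqrt\rho\,\Sy\big):\na\psi dx \\
  &\phantom{xx}+\int_\Omega\bigg(\pa_tc\na c-\frac{\rho v}{\zeta}\bigg)\cdot\psi dx. \nonumber
\end{align}
Moreover, for a.e.\ $t$,
\begin{align}\label{2.E}
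  E=\int_\Omega\bigg(\frac12\rho|v|^2+h(\rho)-c\,\pa_tc\bigg)dx-\frac12\|c\|_{H^1}^2.
\end{align}
\end{lemma}

\begin{proof}
By \eqref{1.c}, $c-\Delta c=\rho-\pa_tc\in L^2(\Omega_T)$, so $c\in L^2(0,T;H^2(\Omega))$. Multiplying by $\na c$ shows that $\rho\na c=\pa_tc\na c-\diver\Sigma(c)$. We insert this into \eqref{1.v}. All fluxes and forces lie in $L^1(\Omega_T)$, so $\psi$ is an admissible test function by truncation and mollification. Identity \eqref{2.E} follows from $\int_\Omega\rho cdx=\|c\|_{H^1}^2+\int_\Omega c\,\pa_tc\,dx$.
\end{proof}

\begin{lemma}[Data with low energy]\label{lem.data}
Suppose that \eqref{1.range} fails. Then there are smooth data satisfying \eqref{1.init} with mass $M$, $v^0=0$, $\|c^0\|_2\le M\|G\|_2$, and arbitrarily negative energy $E^0$. They can be chosen with $\rho^0>0$ if $\Omega=\T^3$ and radially symmetric if $\Omega=\R^3$.
\end{lemma}

\begin{proof}
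Let $\phi$ be the square of a radial function in $C_0^\infty(\R^3)$, with mass $M$. If $\gamma=4/3$ and $M>M_c$, we require in addition that $I(\phi)>6\int_{\R^3}\phi^{4/3}dx$. This is possible by the optimality of \eqref{1.hls}, the Riesz rearrangement inequality, and density. For large $\lambda$, set $\phi_\lambda(x)=\lambda^3\phi(\lambda x)$. We take $\rho^0=\phi_\lambda$ in $\R^3$ and $\rho^0=(1-1/\lambda)\phi_\lambda+M/\lambda$ in $\T^3$, together with $c^0=G*\rho^0$. Then, as $\lambda\to\infty$,
\begin{align*}
  E^0 &= \int_\Omega\bigg(h(\rho^0)-\frac12\rho^0G*\rho^0\bigg)dx \\
  &\le\lambda^{3(\gamma-1)}\int_{\R^3}h(\phi)dx+h(M)-\frac\lambda2\big(I(\phi)-o(1)\big)\to-\infty. \qedhere
\end{align*}
\end{proof}

\section{Proof of Theorems \ref{thm.crit} and \ref{thm.small}}\label{sec.ex}

In this section, $\Omega=\T^3$. We solve a regularized system, derive bounds that are independent of the regularization, and pass to the limit.

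\subsection{Solution of an approximate system}

Let $0<\kappa\le 1$ and $J=e^{\kappa\Delta}$. The operator $J$ is self-adjoint, preserves positivity and mass, and is a contraction in every $L^p(\Omega)$. We consider
\begin{align}
  & \pa_t\rho+\diver(\rho v)=0,\quad \pa_tc=\Delta c-c+J\rho, \label{3.rhoc} \\
  & \pa_t(\rho v)+\diver(\rho v\otimes v)+\na\rho^\gamma
  =\diver\big(\sqrt\rho(\nu\Sy+\kappa\KK)\big)+\sqrt\rho f-\kappa v-\kappa\rho|v|^2v, \label{3.v}
\end{align}
where $\Sy$ is given by \eqref{1.V} and
\begin{align*}
  f=\sqrt\rho\,\na Jc-\frac{\sqrt\rho v}{\zeta},\quad
  \KK=\na^2\sqrt\rho-4\na\sqrt[4]{\rho}\otimes\na\sqrt[4]{\rho}.
\end{align*}
For smooth positive densities, $\diver(\sqrt\rho\,\KK)=\frac12\diver(\rho\na^2\log\rho)=\rho\na(\Delta\sqrt\rho/\sqrt\rho)$. We introduce
\begin{align*}
  E_\kappa &= \int_\Omega\bigg(\frac12\rho|v|^2+h(\rho)+\kappa|\na\sqrt\rho|^2-cJ\rho\bigg)dx+\frac12\|c\|_{H^1}^2,
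  \qquad Y_\kappa=Y+\kappa\int_\Omega(\log\rho)_-dx, \\
  Z_\kappa &= \int_\Omega\big(|\VV|^2+|\na\rho^{\gamma/2}|^2+|\pa_tc|^2\big)dx
  +\kappa\int_\Omega\big(|\na^2\sqrt\rho|^2+|\na\sqrt[4]{\rho}|^4+|v|^2+\rho|v|^4\big)dx.
\end{align*}

\begin{proposition}\label{prop.approx}
Let $\gamma>1$, $T>0$, and let the initial data be smooth with $\rho^0>0$. Then \eqref{3.rhoc}--\eqref{3.v}, \eqref{1.ic} has a weak solution on $[0,T]$ with $Y_\kappa\in L^\infty(0,T)$ and $Z_\kappa\in L^1(0,T)$ such that, for a.e.\ $t$,
\begin{align}
  E_\kappa(t)+\int_0^tDd\tau &\le E_\kappa(0), \label{3.E} \\
  \int_\Omega(\rho\log\rho)(t)dx &\le\int_\Omega\rho^0\log\rho^0dx
  -\int_0^t\int_\Omega\sqrt\rho\operatorname{tr}\Sy\,dxd\tau, \label{3.log} \\
  Y_\kappa(t)+\int_0^tZ_\kappa d\tau &\le C_0\big(1+M^3+Y_\kappa(0)\big)
  +C_0\int_0^t\|\rho-M\|_2^2d\tau. \label{3.BD}
\end{align}
The constant $C_0\ge 1$ depends only on $\gamma$, $\nu$, $\zeta$.
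\end{proposition}

\begin{proof}
For $f=0$, the existence of a weak solution to the mass and momentum equations is \cite[Theorem 1.1]{VaYu16}. We use the scheme of that paper, keeping track of $f$ and of the exact form of the inequalities.

{\em Step 1: Energy inequality.} The scheme adds $\eps\Delta\rho$ to the right-hand side of the mass equation and
\begin{align*}
  -\eps(\na\rho\cdot\na)v-\mu\Delta^2v+\eta\na\rho^{-10}+\delta\rho\na\Delta^9\rho
\end{align*}
to the right-hand side of \eqref{3.v}, and it approximates $v$ by the Faedo--Galerkin method. Since the mass is conserved and $J$ is smoothing, $c$ is bounded in $W^{1,\infty}(0,T;C^k(\Omega))$ for every $k$, independently of $\eps,\mu,\eta,\delta$ and the Galerkin dimension. Moreover, the map $\rho\mapsto c$ is Lipschitz continuous from $L^1(\Omega_T)$ to $C^0([0,T];C^k(\Omega))$. Therefore, the force $\sqrt\rho f$ affects neither the local fixed-point argument nor the limits in \cite{VaYu16}, in which $\rho$ and $\rho v$ converge strongly in $L^1(\Omega_T)$.

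The work of the chemotaxis force is
\begin{align*}
  \int_\Omega\rho v\cdot\na Jc\,dx &= \int_\Omega(\pa_t\rho-\eps\Delta\rho)Jc\,dx \\
  &= \frac{d}{dt}\bigg(\int_\Omega cJ\rho\,dx-\frac12\|c\|_{H^1}^2\bigg)-\|\pa_tc\|_2^2
  -\eps\int_\Omega\rho\Delta Jc\,dx.
\end{align*}
Set $E_{ho}=\int_\Omega(\frac{\eta}{11}\rho^{-10}+\frac\delta2|\na\Delta^4\rho|^2)dx$. Testing the momentum equation with $v$ gives
\begin{align}\label{3.Eho}
  (E_\kappa+E_{ho})\Big|_0^t+\int_0^t\bigg(D+\kappa\int_\Omega(|v|^2+\rho|v|^4)dx
  +\mu\|\Delta v\|_2^2+\eps D_{ho}\bigg)d\tau\le C(\kappa)\eps t,
\end{align}
where $D_{ho}\ge\delta\|\Delta^5\rho\|_2^2$ collects the nonnegative terms produced by $\eps\Delta\rho$. As $\int_\Omega cJ\rho dx$ is bounded, these are the estimates of \cite[Sec.~2]{VaYu16}. The Galerkin limit yields a solution that satisfies \eqref{3.Eho} and $\rho\in L^2(0,T;H^{10}(\Omega))$. For fixed $\kappa,\eta,\delta$, the following norms are bounded uniformly in $\eps,\mu\le 1$:
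\begin{align}\label{3.ho}
  \|\rho\|_{L^\infty(0,T;H^9(\Omega))},\quad\|1/\rho\|_{L^\infty(\Omega_T)},\quad
  \|v\|_{L^2(0,T;H^1(\Omega))},\quad\sqrt\mu\|\Delta v\|_{L^2(\Omega_T)}.
\end{align}
The bound for $v$ uses the lower bound for $\rho$ and Korn's inequality. Testing the mass equation with $\log\rho$ gives \eqref{3.log} at this level.

{\em Step 2: BD identity.} By the regularity just obtained, $\na\log\rho$ is an admissible test function in the momentum equation. Up to terms containing $\eps$, the mass equation implies that
\begin{align*}
  & \rho(\pa_t+v\cdot\na)\pa_i\log\rho=-\sum_j\pa_j(\rho\pa_iv_j), \\
  & \int_\Omega v\cdot\na\rho\,dx=\frac{d}{dt}\int_\Omega\rho\log\rho\,dx,\quad
  \int_\Omega v\cdot\na\log\rho\,dx=-\frac{d}{dt}\int_\Omega\log\rho\,dx.
\end{align*}
We use these relations to differentiate
\begin{align*}
  X=\int_\Omega\bigg(v\cdot\na\rho+2\nu|\na\sqrt\rho|^2+\frac1\zeta\rho\log\rho-\kappa\log\rho\bigg)dx.
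\end{align*}
The viscous term cancels the derivative of $2\nu\|\na\sqrt\rho\|_2^2$. With $\mathbb{A}(v)=\na v-\DD(v)$, we find that
\begin{align}\label{3.X}
  X\Big|_0^t &+\int_0^t\int_\Omega\bigg(\rho|\mathbb{A}(v)|^2+\frac4\gamma|\na\rho^{\gamma/2}|^2
  +\frac\kappa2\rho|\na^2\log\rho|^2\bigg)dxd\tau \\
  &+\int_0^t\int_\Omega\big(10\eta\rho^{-12}|\na\rho|^2+\delta|\Delta^5\rho|^2\big)dxd\tau \nonumber \\
  &=\int_0^t\int_\Omega\big(\rho|\DD(v)|^2+\kappa\rho\diver(|v|^2v)+\na\rho\cdot\na Jc\big)dxd\tau+\mathcal{R}. \nonumber
\end{align}
The remainder $\mathcal{R}$ consists of $-\mu\int_0^t\int_\Omega\Delta v\cdot\Delta\na\log\rho\,dxd\tau$ and of integrals with the factor $\eps$. The integrands of the latter are polynomial in $\rho^{\pm1}$ and the derivatives of $\rho$ up to order three, and affine in $(v,\na v)$. Hence $|\mathcal{R}|\le C(\kappa,\eta,\delta)(\eps+\sqrt\mu)$ by \eqref{3.ho}.

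{\em Step 3: Combination.} We add $\Lambda=3+4/\nu$ times \eqref{3.Eho} to \eqref{3.X}. Since
\begin{align*}
  |\diver(|v|^2v)|\le 4|v|^2|\DD(v)|\le 2|v|^4+2|\DD(v)|^2,
\end{align*}
the first two terms on the right-hand side of \eqref{3.X} are absorbed. The remaining dissipation controls $Z_\kappa$, because
\begin{align*}
  \int_\Omega\big(|\na^2\sqrt\rho|^2+|\na\sqrt[4]{\rho}|^4\big)dx\le C\int_\Omega\rho|\na^2\log\rho|^2dx;
\end{align*}
see \cite{Jue10} and \cite[Lemma 2.1]{VaYu16}. Next, $|v\cdot\na\rho|\le\nu|\na\sqrt\rho|^2+\rho|v|^2/\nu$, and \eqref{2.basic} gives
\begin{align*}
  \bigg|\int_\Omega cJ\rho dx\bigg|\le\frac14\|c\|_{H^1}^2+C\|\rho\|_{6/5}^2
  \le\frac14\|c\|_{H^1}^2+\frac{\nu}{2\Lambda}\|\na\sqrt\rho\|_2^2+C(1+M^3).
\end{align*}
Using also $-1\le\rho\log\rho\le C\rho^\gamma$ and $(\log\rho)_+\le\rho$, we arrive at
\begin{align*}
  C^{-1}Y_\kappa-C(1+M^3)\le X+\Lambda E_\kappa\le C(Y_\kappa+1+M^3),\quad C=C(\gamma,\nu,\zeta).
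\end{align*}
It remains to estimate $Q=\int_\Omega\na\rho\cdot\na Jc\,dx=-\int_\Omega(J\rho-M)\Delta c\,dx$, which we do as in \cite{JuPh26}. Testing the signal equation with $-\Delta c$ and applying Young's inequality give
\begin{align*}
  \frac12\frac{d}{dt}\|\na c\|_2^2+\|\Delta c\|_2^2\le Q,\quad
  2Q\le\|\rho-M\|_2^2+\|\Delta c\|_2^2.
\end{align*}
Therefore, $\int_0^tQd\tau\le\frac12\|\na c^0\|_2^2+\int_0^t\|\rho-M\|_2^2d\tau$. This proves \eqref{3.BD} up to the error $CE_{ho}(0)+C(\kappa,\eta,\delta)(\eps+\sqrt\mu)$.

{\em Step 4: Limits.} We also have $|Q|\le M\|\Delta Jc\|_\infty\le C(\kappa)$. For fixed $\kappa$, \eqref{3.Eho} and \eqref{3.X} thus provide the energy and BD estimates used in \cite[Sec.~3]{VaYu16}. As there, we let $\eps=\mu\to0$, then $\eta\to0$, and then $\delta\to0$, obtaining a weak solution to \eqref{3.rhoc}--\eqref{3.v}. In each limit, $\rho$ converges in $C^0([0,T];L^2(\Omega))$, since it is bounded in $L^\infty(0,T;W^{1,3/2}(\Omega))$ and $\pa_t\rho$ is bounded in a negative Sobolev space. Hence $\int_\Omega cJ\rho dx$ and the right-hand sides of \eqref{3.log} and \eqref{3.BD} converge. The errors vanish, and the other terms are lower semicontinuous. This yields \eqref{3.E}--\eqref{3.BD}.
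\end{proof}

\subsection{Uniform estimates}

Let the data satisfy \eqref{1.init}. We define smooth data by
\begin{align*}
  \sqrt{\rho_n^0}=a_ne^{\Delta/n}\sqrt{\rho^0}>0,\quad
  \sqrt{\rho_n^0}v_n^0=e^{\Delta/n}\big(\sqrt{\rho^0}v^0\big),\quad c_n^0=e^{\Delta/n}c^0,
\end{align*}
where $a_n\to1$ is chosen such that $\rho_n^0$ has mass exactly $M$. We pick $\kappa_n\to0$ with $\kappa_n\|\log\rho_n^0\|_1\to0$. Then $Y_{\kappa_n}(0)\to Y^0$ and $E_{\kappa_n}(0)\to E^0$. Let $(\rho_n,v_n,c_n)$ be the solution from Proposition \ref{prop.approx} on $[0,n]$. We omit the index $n$ in this subsection and set
\begin{align*}
  A=C_0(2+M^3+Y^0)\ge M,\quad \Phi(t)=A+C_0\int_0^t\|\rho-M\|_2^2d\tau.
\end{align*}
The function $\Phi$ is continuous and nondecreasing. For large $n$, \eqref{3.BD} and \eqref{2.basic} show that
\begin{align}\label{3.Phi}
  Y_\kappa(t)+\int_0^tZ_\kappa d\tau\le\Phi(t),\quad \|\rho(t)\|_3\le C\Phi(t)\quad\mbox{for a.e. }t.
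\end{align}
It is therefore sufficient to bound $\Phi$.

{\em Case 1: Condition \eqref{1.range} holds.} We apply Lemma \ref{lem.hls} to $J\rho$ and use $\|J\rho\|_{4/3}\le\|\rho\|_{4/3}$. Since $h(\rho)=3\rho^{4/3}$ for $\gamma=4/3$, and by Young's inequality for $\gamma>4/3$,
\begin{align}\label{3.low}
  E_\kappa\ge\eps_1\int_\Omega\rho^\gamma dx-C(\gamma,M).
\end{align}
Here $\eps_1=\eps_1(\gamma,M)\ge0$ vanishes only if $(\gamma,M)=(4/3,M_c)$. By \eqref{3.E}, $\int_0^nDd\tau\le C$. Fix $T>0$ and let $n\ge T$. Then \eqref{3.log} gives, for a.e.\ $t\le T$,
\begin{align*}
  \int_\Omega\rho(\log\rho)_+dx\le C+\bigg(\frac{3MT}{\nu}\int_0^TDd\tau\bigg)^{1/2}\le C(1+\sqrt T).
\end{align*}
According to \eqref{2.crit}, there is $k$, independent of $n$, such that
\begin{align*}
  C_0\|\rho-M\|_2^2\le C_0\|\rho\|_2^2\le C_0kM+\tfrac12\big(1+\|\na\rho^{\gamma/2}\|_2^2\big)\quad\mbox{a.e. in }(0,T).
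\end{align*}
Integrating and using \eqref{3.Phi}, we obtain $\Phi(T)\le A+(C_0kM+\frac12)T+\frac12\Phi(T)$. Thus $\Phi(T)$ is bounded uniformly in $n$, for every $T$.

{\em Case 2: Short times.} By \eqref{2.basic} and \eqref{3.Phi}, $\Phi'\le CM^{1/2}\Phi^{3/2}$. Hence $\Phi\le2A$ on $[0,T_0]$, where $T_0$ is a small multiple of $(MA)^{-1/2}$.

{\em Case 3: Condition \eqref{1.small} holds and $\gamma\le4/3$.} We deduce from \eqref{2.small} and \eqref{3.Phi} that
\begin{align*}
  \Phi(t)\le A+CM^{\gamma/2}\Phi(t)^{(4-3\gamma)/2}\Phi(t).
\end{align*}
If $\eps_0\le1$, then $M\le1$ and $A\le3C_0(1+Y^0)$. For small $\eps_0$, we therefore have $CM^{\gamma/2}(2A)^{(4-3\gamma)/2}<1/2$, and $\Phi$ cannot take the value $2A$. By continuity, $\Phi<2A$ on $[0,n]$.

\subsection{Limit $\kappa\to0$}

We need the following result of Lacroix-Violet and Vasseur \cite[Theorem 2.1(3) and Sec.~3]{LaVa18}; see also \cite[Sec.~4.1]{JuPh26}. Consider a weak solution to \eqref{1.rho}, \eqref{3.v} with $\kappa>0$, $f\in L^2(\Omega_T)$, $Y_\kappa\in L^\infty(0,T)$, and $Z_\kappa\in L^1(0,T)$. Then, for every $\varphi\in C_0^\infty(\R^3)$ with gradient $\varphi'=(\varphi_1,\varphi_2,\varphi_3)$, the distributions
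\begin{align}
  & \pa_t(\rho\varphi(v))+\diver\big(\rho v\varphi(v)-\sqrt\rho(\nu\Sy+\kappa\KK)\varphi'(v)\big) \label{3.ren1} \\
  &\phantom{xxxx}+\varphi'(v)\cdot\big(\na\rho^\gamma-\sqrt\rho f+\kappa v+\kappa\rho|v|^2v\big), \nonumber \\
  & \sqrt\rho\varphi_i(v)\VV_{jk}-\pa_j(\rho v_k\varphi_i(v))+2\sqrt\rho v_k\varphi_i(v)\pa_j\sqrt\rho \label{3.ren2}
\end{align}
are measures on $\Omega_T$ of total variation at most $C\|\varphi''\|_{L^\infty(\R^3)}$. The constant depends only on $\nu$ and the $L^2(\Omega_T)$ norms of $\VV$, $\kappa\KK$, and $\sqrt\rho v$.

Let $T$ be such that $\Phi(T)$ is bounded uniformly in $n$. Then the above constant is independent of $n$, and we can follow the stability argument of \cite{LaVa18}. By \eqref{3.Phi} and \eqref{1.V}, $(\rho_n)$ is bounded in $L^\infty(0,T;W^{1,3/2}(\Omega))$, and $(\rho_nv_n)$ is bounded in $L^2(0,T;W^{1,1}(\Omega))\cap L^\infty(0,T;L^{3/2}(\Omega))$. The equations bound their time derivatives in $L^{4/3}(0,T;H^{-3}(\Omega))$. The Aubin--Lions lemma provides a subsequence such that
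\begin{align*}
  \rho_n\to\rho,\ c_n\to c &\quad\mbox{in }C^0([0,T];L^2(\Omega))\mbox{ and a.e.}, \\
  \rho_nv_n\to m &\quad\mbox{in }L^1(\Omega_T)\cap C^0([0,T];H^{-3}(\Omega))\mbox{ and a.e.}
\end{align*}
We may also assume that $\VV_n$, $\na\sqrt{\rho_n}$, $\na\rho_n^{\gamma/2}$, $\na c_n$, $\na Jc_n$, and $\pa_tc_n$ converge weakly in $L^2(\Omega_T)$. By Fatou's lemma, $m=0$ a.e.\ on $\{\rho=0\}$. We set $v=m/\rho$ on $\{\rho>0\}$ and $v=0$ elsewhere. Then $v_n\to v$ a.e.\ on $\{\rho>0\}$. Since $(\rho_n)$ is bounded in $L^3(\Omega_T)$ and $(\rho_n^{\gamma/2})$ in $L^{10/3}(\Omega_T)$, Vitali's theorem gives
\begin{align}\label{3.conv}
  \rho_n^\alpha H(v_n)\to\rho^\alpha H(v)\quad\mbox{in }L^2(\Omega_T),\quad\alpha\in\{1/2,1,\gamma/2\},
\end{align}
for all bounded continuous functions $H$.

We write $\na\rho_n^\gamma=2\rho_n^{\gamma/2}\na\rho_n^{\gamma/2}$. Each term in \eqref{3.ren1}--\eqref{3.ren2} without the factor $\kappa$ then contains an expression as in \eqref{3.conv}, possibly multiplied by a weakly convergent sequence. The terms with $\kappa$ vanish in the limit, because $\|\kappa_n\KK_n\|_{L^2(\Omega_T)}\le C\sqrt{\kappa_n}$ and $\varphi$ has compact support. Thus, for the limit functions and with $\kappa=0$, $f=\sqrt\rho\na c-\sqrt\rho v/\zeta$, the distributions \eqref{3.ren1}--\eqref{3.ren2} are again measures of total variation at most $C\|\varphi''\|_{L^\infty(\R^3)}$.

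Now choose $\varphi(y)=y_i\chi(y/\ell)$, where $\chi\in C_0^\infty(\R^3)$ equals one near the origin. Then $|\varphi(y)|\le C|y|$, $|\varphi'|\le C$, and $|\varphi''|\le C/\ell$. The limit $\ell\to\infty$ yields \eqref{1.v} and \eqref{1.V} by dominated convergence. Equations \eqref{1.rho}, \eqref{1.c}, and \eqref{1.ic} follow directly from the convergences above. Since $\int_\Omega c_nJ\rho_ndx\to\int_\Omega\rho cdx$ uniformly in time, lower semicontinuity turns \eqref{3.E} into \eqref{1.ei} and preserves the bounds \eqref{3.Phi}.

In Cases 1 and 3, a diagonal argument gives a global solution. The uniform-in-time bounds follow from \eqref{3.E} and \eqref{3.low} in Case 1 and from $\Phi<2A$ in Case 3. Case 2 gives the local solution. This proves Theorems \ref{thm.crit} and \ref{thm.small}.

\section{Proof of Theorem \ref{thm.torus}}\label{sec.torus}

The last statement of the theorem follows from Lemma \ref{lem.data}. For the first one, consider a global solution, and suppose that there are $r\in(6/5,2]$ and $t_n\to\infty$ such that $\int_{t_n}^{t_n+1}\|\rho\|_r^2d\tau$ is bounded. We show that $E^0\ge-E_*(\gamma,M)$.

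{\em Step 1: Large-time limit.} We integrate \eqref{1.ei} over $(t_n,t_n+1)$ and use $\int_\Omega\rho cdx\le\frac14\|c\|_{H^1}^2+C\|\rho\|_r^2$. This gives
\begin{align*}
  \int_{t_n}^{t_n+1}\bigg(\int_\Omega h(\rho)dx+\frac14\|c\|_{H^1}^2\bigg)d\tau+\int_0^{t_n}Dd\tau\le C,
\end{align*}
so $\int_0^\infty Dd\tau<\infty$. Let $\rho_n(t)=\rho(t_n+t)$ for $0<t<1$, and define $v_n$, $c_n$, $\Sy_n$ in the same way. Then $\sqrt{\rho_n}v_n$, $\Sy_n$, and $\pa_tc_n$ tend to zero in $L^2(\Omega_1)$.

The sequence $(c_n)$ is bounded in $H^1(\Omega_1)$, and $r'=r/(r-1)<6$. For a subsequence, we therefore have $c_n\to\bar c$ strongly in $L^2(0,1;L^{r'}(\Omega))$ and $\rho_n\rightharpoonup\bar\rho$ weakly in $L^2(0,1;L^r(\Omega))$. The limits do not depend on time, $\bar\rho\ge0$ has mass $M$, and $\bar c=G*\bar\rho$. Moreover,
\begin{align*}
  \int_0^1\|c_n\|_{H^1}^2dt=\int_{\Omega_1}(\rho_n-\pa_tc_n)c_ndxdt\to\int_\Omega\bar\rho\bar c\,dx=\|\bar c\|_{H^1}^2.
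\end{align*}
Hence $c_n\to\bar c$ strongly in $L^2(0,1;H^1(\Omega))$.

Fix $0\le\theta\in C_0^\infty(0,1)$ with $\int_0^1\theta dt=1$. For a further subsequence, $\int_0^1\theta\rho_n^\gamma dt$ converges weakly* to a measure $P$ on $\Omega$, and $P\ge\bar\rho^\gamma dx$ by convexity. We test \eqref{2.vir} and \eqref{2.E} with $\theta$, use $E\le E^0$, and pass to the limit. For all smooth $\psi$,
\begin{align}\label{4.lim}
  \int_\Omega\diver\psi\,dP+\int_\Omega\Sigma(\bar c):\na\psi dx=0,\qquad
  \frac{P(\Omega)}{\gamma-1}-\frac12\|\bar c\|_{H^1}^2\le E^0.
\end{align}

{\em Step 2: The stress across planes.} Set $\sigma_i=P(\Omega)+\int_\Omega\Sigma_{ii}(\bar c)dx$ and $e=|\na\bar c|^2+\bar c^2$. Since $\operatorname{tr}\Sigma(\bar c)\le-e/2$, the second relation in \eqref{4.lim} gives
\begin{align}\label{4.E}
  E^0\ge\sigma_1+\sigma_2+\sigma_3+\frac{4-3\gamma}{\gamma-1}P(\Omega).
\end{align}
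Let $\beta\ge0$ be smooth and $1$-periodic, with mean $\bar\beta$. In the first relation of \eqref{4.lim}, we choose the field whose only nonzero component is $\psi_i=\int_0^{x_i}(\beta-\bar\beta)ds$. Because of $\Sigma_{ii}(\bar c)\ge-e/2$, this leads to
\begin{align}\label{4.sigma}
  \bar\beta\sigma_i=\int_\Omega\beta(x_i)dP+\int_\Omega\beta(x_i)\Sigma_{ii}(\bar c)dx
  \ge\int_\Omega\beta(x_i)\Big(\bar\rho^\gamma-\frac e2\Big)dx.
\end{align}
We are free to choose where $\beta$ is concentrated.

{\em Step 3: The case $\gamma<4/3$.} Let $g(a)$ be the $L^2$ norm of $\sqrt e$ on the two-dimensional torus $\{x_i=a\}$. By \eqref{4.sigma}, $\sigma_i\ge-g(a)^2/2$ for a.e.\ $a$, and hence $\sigma_i\ge-\frac12(\int_0^1gda)^2$. Define $p\in(1,\gamma)$ and $s\in(1,2)$ by
\begin{align*}
  \frac1p=\frac12+\frac1{2\gamma},\quad\frac1s=\frac32-\frac1p.
\end{align*}
The $L^s$ norm of $|x|^{-2}$ on $\{x_i=a\}$ is at most $C|a|^{2/s-2}=C|a|^{1-2/p}$, where $|a|$ is the distance to $\mathbb{Z}$. We deduce from \eqref{2.G}, Minkowski's inequality, and Young's convolution inequality in two variables that
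\begin{align*}
  g(a)\le C\int_0^1|a-b|^{1-2/p}\|\bar\rho\|_{L^p(\{x_i=b\})}db.
\end{align*}
The kernel is integrable, since $p>1$. Consequently,
\begin{align*}
  \bigg(\int_0^1gda\bigg)^2\le C\|\bar\rho\|_p^2\le CM\|\bar\rho\|_\gamma\le CMP(\Omega)^{1/\gamma}.
\end{align*}
Inserting this into \eqref{4.E} and applying Young's inequality, we conclude that
\begin{align*}
  E^0\ge\frac{4-3\gamma}{\gamma-1}P(\Omega)-CMP(\Omega)^{1/\gamma}\ge-E_*(\gamma,M).
\end{align*}

{\em Step 4: The case $\gamma=4/3$.} For every integer $k\ge1$, there is an interval $I_k$ of length $1/k$ such that $\bar\rho$ has mass at most $M/k$ in the slab $\{x_i\in I_k\}$. Let $\chi=\chi(x_i)$ be a smooth cutoff function supported in this slab, with $0\le\chi\le1$, $|\chi'|\le Ck$, and $\int_\Omega\chi^2dx\ge1/(2k)$. Testing $\bar c-\Delta\bar c=\bar\rho$ with $\chi^2\bar c$ and using $\|\bar c\|_2\le CM$, we find that
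\begin{align*}
  \|\chi\bar c\|_{H^1}^2=\int_\Omega\big(\chi^2\bar\rho\bar c+|\chi'|^2\bar c^2\big)dx
  \le C\|\chi\bar\rho\|_{6/5}\|\chi\bar c\|_{H^1}+Ck^2M^2.
\end{align*}
By H\"older's inequality, $\|\chi\bar\rho\|_{6/5}^2\le(M/k)^{2/3}\int_\Omega\chi^2\bar\rho^{4/3}dx$. Therefore,
\begin{align*}
  \int_\Omega\chi^2e\,dx\le2\|\chi\bar c\|_{H^1}^2+Ck^2M^2
  \le C_1\bigg(\frac Mk\bigg)^{2/3}\int_\Omega\chi^2\bar\rho^{4/3}dx+Ck^2M^2,
\end{align*}
where $C_1$ is an absolute constant. We fix $k=k(M)$ such that $C_1(M/k)^{2/3}\le2$. Then \eqref{4.sigma} with $\beta=\chi^2$ gives $\sigma_i\ge-Ck^3M^2$, and \eqref{4.E} shows that $E^0\ge-E_*(M)$. The proof is complete.

\section{Proof of Theorem \ref{thm.radial}}\label{sec.radial}

The last statement of the theorem follows from Lemma \ref{lem.data} with $B=M\|G\|_2$. Suppose that a radially symmetric finite-energy weak solution exists on $[0,T]$. This means that $\rho$ and $c$ are functions of $t$ and $r=|x|$ and that $v=u(t,r)x/r$. In this section, $C$ depends only on $M$, $B$, $\nu$, $\zeta$. Let $0<R\le1$, let $B_R=\{r<R\}$, and set
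\begin{align*}
  \psi(x)=x\min\{1,R/r\},\quad V(t)=\int_{\R^3}\rho v\cdot\psi dx.
\end{align*}
In $B_R$, we have $\na\psi=\mathbb{I}$. Outside $B_R$, $\na\psi$ has the eigenvalue $0$ in the radial direction and the eigenvalue $R/r$ in the tangential directions.

{\em Step 1: Estimates for $v$.} Let $\xi$ be a unit vector orthogonal to $x$. Then \eqref{1.V} gives $\sqrt\rho\,\xi\cdot\Sy\xi=\rho u/r$, so $\rho u^2\le r^2|\Sy|^2$ a.e. We infer that
\begin{align}\label{5.v}
  \int_{\R^3}\rho v\otimes v:\na\psi dx=\int_{B_R}\rho u^2dx\le\frac{R^2}{\nu}D.
\end{align}
Furthermore, by the Cauchy--Schwarz inequality,
\begin{align}\label{5.V}
  \nu\int_{\R^3}\sqrt\rho\,|\Sy:\na\psi|dx\le\sqrt{3\nu MD},\quad |V|\le R\sqrt{\zeta MD}.
\end{align}

{\em Step 2: Estimates for $c$.} Duhamel's formula yields
\begin{align*}
  \|c(t)\|_2\le B+CM\int_0^te^{-s}s^{-3/4}ds\le C.
\end{align*}
We split $c=c_1+c_2$, where $c_1=G*\rho$ and $c_2=-G*\pa_tc$. Since $\|c_1\|_2\le M\|G\|_2$, we have $\|c_2\|_2\le C$ and
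\begin{align*}
  \|\na c_2\|_2^2\le-\int_{\R^3}c_2\pa_tc\,dx\le C\sqrt D.
\end{align*}
The functions $c_1$ and $\rho$ are nonnegative with mass $M$, and $4\pi r^2\pa_rc_1=\int_{B_r}(c_1-\rho)dx$. Hence $|\na c_1|\le M/(4\pi r^2)$. It follows that
\begin{align}\label{5.c1}
  \int_{\{r>R\}}|\na c|^2dx\le C\big(R^{-1}+\sqrt D\big),\quad
  \int_{\R^3}|\psi|^2|\na c|^2dx\le C\big(R+R^2\sqrt D\big).
\end{align}
The second bound and Young's inequality imply that
\begin{align}\label{5.c2}
  \int_{\R^3}|\pa_tc\,\na c\cdot\psi|dx\le C\big(\sqrt D+RD^{3/4}\big)\le C\big(\sqrt D+R^2D\big).
\end{align}

{\em Step 3: Virial inequality.} We have $\Sigma(c):\na\psi=-\frac12|\na c|^2-\frac32c^2$ in $B_R$. Outside $B_R$, the radial symmetry of $c$ gives $\Sigma(c):\na\psi=-(R/r)(|\na c|^2+c^2)\le0$. Moreover, $\rho^\gamma\diver\psi\le3\rho^\gamma\le h(\rho)$, since $\gamma\le4/3$. Thus, by \eqref{2.E} and \eqref{5.c1},
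\begin{align*}
  \int_{\R^3}\big(\rho^\gamma\mathbb{I}+\Sigma(c)\big):\na\psi dx
  &\le\int_{\R^3}h(\rho)dx-\frac12\int_{B_R}|\na c|^2dx \\
  &\le E+\frac12\|c\|_2^2+\int_{\R^3}c\,\pa_tc\,dx+\frac12\int_{\{r>R\}}|\na c|^2dx \\
  &\le E+C\big(R^{-1}+\sqrt D\big).
\end{align*}
We insert this estimate, \eqref{5.v}, \eqref{5.V}, and \eqref{5.c2} into \eqref{2.vir}. This proves \eqref{1.vir}, that is,
\begin{align}\label{5.vir}
  -E\le-V'+C\big(R^{-1}+\sqrt D+R^2D\big)\quad\mbox{in }\mathcal{D}'(0,T),
\end{align}
with $C$ independent of $R\in(0,1]$.

{\em Step 4: Doubling of the energy.} Let $E^0\le-N^2$, where $N\ge1$ is to be chosen, and set
\begin{align*}
  y(t)=-E^0+\int_0^tDd\tau.
\end{align*}
This function is continuous and nondecreasing on $[0,T]$. It satisfies $y\ge N^2$ and, by \eqref{1.ei}, $y\le-E$ a.e. Let $t_0\ge0$, $y_0=y(t_0)$, and $R=N/y_0\le1$, and assume that $t_0+R\le T$. We claim that $y(t_0+R)>2y_0$ if $N$ is large enough.

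Otherwise, on the interval $I=(t_0,t_0+R)$,
\begin{align*}
  \int_IDdt\le y_0,\quad\int_I\sqrt Ddt\le\sqrt{Ry_0}=\sqrt N.
\end{align*}
Choose $\theta\in C_0^\infty(I)$ with $0\le\theta\le1$, $\int_I\theta dt\ge R/2$, and $|\theta'|\le C/R$. By \eqref{5.V}, $|\theta'V|\le C\sqrt D$. Testing \eqref{5.vir} with $\theta$, we obtain
\begin{align*}
  \frac N2=\frac{Ry_0}{2}\le-\int_I\theta Edt
  \le C\bigg(1+\sqrt N+\frac{N^2}{y_0}\bigg)\le C(2+\sqrt N).
\end{align*}
This is false for sufficiently large $N=N(M,B,\nu,\zeta)$, which proves the claim.

Finally, suppose that $T\ge2N/|E^0|$. We define $t_0=0$ and $t_{k+1}=t_k+N/y(t_k)$. By induction,
\begin{align*}
  t_k\le\frac{N}{|E^0|}\sum_{j=0}^{k-1}2^{-j}<T,\quad y(t_k)\ge2^k|E^0|\quad\mbox{for all }k.
\end{align*}
This contradicts $y(T)<\infty$ and finishes the proof.

\end{document}
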